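\documentclass{amsart}
\usepackage{amssymb,enumitem}
\title[Projective modules and groups of period $p$]{Projective modules over $R\{\tau\}$ and unipotent group schemes of period $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\perf}{\mathrm{perf}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defprop}[prop]{Definition-Proposition}
\theoremstyle{definition}
\newtheorem{conventions}[prop]{Conventions}

\begin{document}
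\begin{abstract}
We prove that every finitely generated projective module over the Frobenius-twisted polynomial ring $R\{\tau\}$ is extended from $R$, for every perfect ring $R$. We use this to decide when a smooth affine family of connected commutative groups of period $p$ becomes a vector bundle after a purely inseparable base change, a problem that goes back to Weisfeiler and Dolgachev. It does so for every fppf form of $\Ga^n$ over an affine base, and for every family over an affine surface, however singular. It need not do so over affine three-space.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and review of standard results}

\subsection{Introduction}

We study the local structure of the simplest unipotent group schemes in characteristic $p$. Let $R$ be a commutative $\Fp$-algebra. By a \emph{group of period $p$} over $R$ we mean a smooth affine commutative $R$-group scheme which is killed by $p$ and has connected fibres, all of one dimension $n$. A \emph{vector group} is the additive group $\Spec\Sym_R(L)$ of a vector bundle. The maps between powers of $\Ga$ are the matrices over the twisted polynomial ring $R\{\tau\}$, in which $\tau r=r^p\tau$.

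Over a field, every smooth connected unipotent group is a successive extension of groups of period $p$. Over rings, forms of $\Ga^n$ underlie the theory of Anderson modules \cite{Ha,GM}. If $R$ is a perfect field, then every group of period $p$ is $\Ga^n$. This is false over imperfect fields \cite{Ru}, so a structure theorem must allow a purely inseparable base change. Two problems arise.
\begin{description}
\item[Groups] Does a group of period $p$ over $R$ become a vector group after a purely inseparable extension of $R$?
\item[Modules] If $R$ is perfect, is every finitely generated projective $R\{\tau\}$-module extended from $R$?
\end{description}
The second is Serre's problem for $R\{\tau\}$. It is the special case of the first in which the group is a direct factor of a power of $\Ga$.

Weisfeiler and Dolgachev \cite{WD} began the study of such questions in 1974; see \cite{To} for a survey. Their work on groups of period $p$ led them to conjecture that unipotent group schemes, and families of affine spaces in general, are locally trivial as schemes over a normal base \cite[3.8]{WD}. The closest earlier results are the following.
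\begin{enumerate}
\item Over a discrete valuation ring of characteristic $p$ with perfect residue field, Weisfeiler and Dolgachev treated the groups with generic fibre $\Ga^n$. Waterhouse \cite{Wa} proved that, over any discrete valuation ring, a flat affine group scheme of finite type whose fibres are affine spaces is an affine space.
\item Families of affine lines over a normal base are locally trivial, by work of Kambayashi, Miyanishi and Wright \cite{KM,KW}.
\item Asanuma \cite{As} proved a stable structure theorem for families of affine spaces. He also showed that local triviality fails in characteristic $p$ when there is no group law. A counterexample in characteristic zero is given in \cite{OA}.
\item Braunling \cite{Br} proved that adjoining $\tau$ does not change the $K$-theory of a smooth scheme over a finite field.
\end{enumerate}
The positive results in (3) and (4) are stable ones, and for skew polynomial rings stably free modules often fail to be free \cite{St}. We know of no earlier solution of either problem in which both the base and the fibres have dimension greater than one.

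We solve both problems. Call $R[s_1,\dots,s_m]/(s_i^{p^k}-r_i)$, with $r_i\in R$, a \emph{root extension} of $R$. It is finite, free and radicial.
\begin{itemize}[leftmargin=*]
\item Theorem \ref{main}: if $R$ is any perfect ring, every finitely generated projective $R\{\tau\}$-module $M$ is isomorphic to $R\{\tau\}\otimes_R M/\tau M$. There is no hypothesis on the rank of $M$, or on the dimension or singularities of $R$.
\item Theorem \ref{forms}: over any $\Fp$-algebra, a group of period $p$ becomes a vector group over a root extension if and only if it is fppf-locally isomorphic to $\Ga^n$.
\item Theorem \ref{surfaces}: if $R$ is finitely generated over a field and $\dim R\le2$, then \emph{every} group of period $p$ becomes a vector group over a root extension.
\item Theorem \ref{threefold}: for every $p$ there is a group over $\Fp[a,b,c]$, with all fibres $\Ga^3$, which is not a vector group after any faithfully flat base change. So the bound on the dimension is sharp.
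\item Corollaries \ref{isotrivial} and \ref{smallclass}: up to a root extension, the conjecture of Weisfeiler and Dolgachev holds for forms of a constant unipotent group over any base of characteristic $p$, and for groups of exponent $p$ and class less than $p$ over surfaces.
\end{itemize}
We do not decide whether \emph{every} smooth affine unipotent group scheme with connected fibres is locally an affine space after a root extension. The group in Theorem \ref{threefold} is an affine space as a scheme, so it does not bear on that question.

The proof of Theorem \ref{main} runs as follows. By induction we may suppose that $M$ is free modulo an element $f$ and free after inverting $f$. Dividing a basis modulo $f$ by fractional powers $f^{t_1},\dots,f^{t_n}$ gives projective modules $M[t_1,\dots,t_n]$. These are the counterparts for modules of the N\'eron blow-ups of \cite{WW}. In \S\ref{comparison} we show that the freeness of $M[t]$ depends only on $t_1+t_2+\dots+t_n$. A Frobenius isogeny in the first coordinate shows that it also depends only on $pt_1+t_2+\dots+t_n$. For $n\ge2$ the two statements together connect small values of $t$ to large ones, where freeness is easy. Section \ref{groups} passes from modules to groups by bounding the torsion in the cokernel of the coboundary map.

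\begin{conventions}\label{conv}\leavevmode
\begin{itemize}[leftmargin=*]
\item All base rings are commutative $\Fp$-algebras, and $R_\perf$ is the direct limit of $R$ along Frobenius. An element of a module is \emph{torsion} if a nonzerodivisor kills it.
\item We write $\Lambda=R\{\tau\}$, with $\tau r=r^q\tau$ for a fixed power $q>1$ of $p$. Whenever group schemes or Hopf algebras are involved, $q=p$. Modules are left modules unless stated otherwise. For an ideal $J\subseteq R$, the ideal $J\Lambda$ is two-sided, with quotient $(R/J)\{\tau\}$.
\item An idempotent $E\in\Mat_r(\Lambda)$ defines the projective module of rows $\Lambda^rE$. It is free of rank $n$ exactly when $E=UX$ for matrices with $XU=1_n$. In that case, for $q=p$, the image of $E$ on $\Ga^r$ is $\Ga^n$.
\item For a commutative affine group $G$, define $\partial:\cO(G)\to\cO(G)\otimes_R\cO(G)$ by $\partial\varphi(x,y)=\varphi(x+y)-\varphi(x)-\varphi(y)$. Put
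\[ M(G)=\ker\partial,\qquad C(G)=\coker\partial.\]
Thus $M(G)$ is the $\Lambda$-module of additive functions. It commutes with flat base change, and $C(G)$ commutes with every base change.
\item We use freely that a morphism of smooth affine $R$-schemes is an isomorphism if it is one on each fibre.
\end{itemize}
\end{conventions}

\subsection{Review of standard results}

As recalled above, a group of period $p$ over a perfect field is $\Ga^n$ \cite[Appendix B]{CGP}. We also need the following form of Lazard's symmetric cocycle lemma.

\begin{prop}\label{lazard}
Let $J$ be an $\Fp$-vector space, and let $\gamma\in J[x,y]$ be a symmetric $2$-cocycle on $\Ga^n$ with $\sum_{k=1}^{p-1}\gamma(kx,x)=0$. Then $\gamma=\partial\varphi$ for some $\varphi\in J[x]$.
\end{prop}
\begin{proof}
Put $W(s,t)=((s+t)^p-s^p-t^p)/p$. Every symmetric cocycle has the form $\partial\varphi+\sum j_{il}W(x_i,y_i)^{p^l}$ with $j_{il}\in J$. For $n=1$ see \cite{L55} or \cite[II, \S3, no.~4]{DG}; the general case follows because commutative extensions are additive in the quotient group. For such a cocycle, the sum in the statement is $\varphi(0)-\sum j_{il}x_i^{p^{l+1}}$. So all $j_{il}$ vanish.
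\end{proof}

\begin{corollary}\label{nil}
Let $G$ have period $p$ over $R$, and let $J$ be a nil ideal. If $G_{R/J}\cong\Ga^n$, then $G\cong\Ga^n$.
\end{corollary}
\begin{proof}
By finite presentation we may assume that $J$ is nilpotent, and by induction that $J^2=0$. Lift the coordinates to functions $\varphi_i$ with $\varphi_i(0)=0$. Each $\partial\varphi_i$ lies in $J[x,y]$ and satisfies the hypothesis of Proposition \ref{lazard}. So we can make $\varphi_i$ additive by subtracting an element of $J[x]$. The resulting homomorphism $G\to\Ga^n$ is an isomorphism on fibres.
\end{proof}

The next construction is familiar from \cite[VII$_{\rm A}$]{SGA3}. We need it for flat modules.

\begin{defprop}\label{pbw}
For a $\Lambda$-module $N$, let
\[\cU(N)=\Sym_R(N)/(x^p-\tau x: x\in N),\]
a Hopf algebra in which $N$ is primitive. If $N$ is $R$-flat, then $\cU(N)$ is $R$-flat, and $N$ maps isomorphically to its module of primitive elements.
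\end{defprop}
\begin{proof}
Let $N^{(p)}$ be the Frobenius pullback of $N$. Filter the Koszul complex of the linear map $N^{(p)}\to\Sym(N)$, $1\otimes x\mapsto x^p-\tau x$, by giving $N$ degree $1$ and $N^{(p)}$ degree $p$. The associated graded complex is the Koszul complex of $1\otimes x\mapsto x^p$. If $N$ is finite free over $R$, the latter is a resolution of $\Sym(N)/(x^p)$, which is free in each degree and has its primitives in degree $1$. A flat module is a filtered colimit of finite free ones, so the same holds for our $N$, with ``flat'' in place of ``free''. Hence $\gr\cU(N)=\Sym(N)/(x^p)$, and both claims follow.
\end{proof}

Finally, Quillen's patching argument \cite{Qu} works for $\Lambda$, although $R$ is not central.

\begin{prop}\label{patch}
Let $M$ be a $\Lambda$-module which is free of finite rank Zariski-locally on $\Spec R$, and let $L=M/\Lambda\tau M$. Then $M\cong\Lambda\otimes_RL$. Consequently, a group which is Zariski-locally $\Ga^n$ over $R$ is a vector group.
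\end{prop}
\begin{proof}
It suffices to show that the elements $g$ for which $M_g$ is extended from $L_g$ form an ideal. After localizing at a sum of two of them, we must show that $M$ is extended if $M_g$ and $M_h$ are and $(g,h)=R$. Choose the two trivializations to induce the identity on $L$. Over $R_{gh}$ they differ by an automorphism $\theta$ of $\Lambda\otimes L$.

Over an $R$-algebra $R'$, the endomorphisms of $\Lambda\otimes L$ form the ring $R'\otimes_R\bigoplus_k\Hom_R(L,L^{(q^k)})$. For $z\in R'$, the substitution $\tau\mapsto z\tau$ gives a ring endomorphism $\theta\mapsto\theta(z)$. It multiplies the $k$th component by $z^{1+q+\dots+q^{k-1}}$. Our automorphism has $\theta(0)=1$ and $\theta(1)=\theta$. Over $R_{gh}[z,w]$ put
\[\Theta(z,w)=\theta(z+w)\theta(z)^{-1}\equiv1\pmod w.\]
For large $N$, both $\Theta(z,g^Nw)$ and its inverse lift to endomorphisms over $R_h[z,w]$ that are congruent to $1$ modulo $w$. The products of the lifts differ from $1$ by $w$ times an element killed by a power of $g$. After increasing $N$, the lifts are therefore mutually inverse. The same holds with $g$ and $h$ exchanged. Write $1=g^Nw_1+h^Nw_2$. Then
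\[\theta=\Theta(h^Nw_2,g^Nw_1)\,\Theta(0,h^Nw_2)\]
is the product of an automorphism over $R_h$ and one over $R_g$. So the trivializations can be adjusted to agree.

For the last assertion, use $\cO(G)=\cU(M(G))$ and $\cU(\Lambda\otimes L)=\Sym(L)$.
\end{proof}

\section{Projective modules over $R\{\tau\}$}

\subsection{Dilatations of a framed module}\label{setup}

Until Theorem \ref{main}, $R$ is a perfect local ring and $f$ is a nonzerodivisor in its maximal ideal. Exponents of $f$ lie in $\mathbb{Z}[1/p]$. We put $I=\sqrt{fR}=\bigcup_{t>0}f^tR$ and $\Lambda_f=R_f\{\tau\}$. We will often use the identity
\begin{equation}\label{conj}
f^{-t}(r\tau^k)f^t=f^{(q^k-1)t}r\tau^k.
\end{equation}
It shows that $f^{-t}\Lambda\subseteq\Lambda f^{-t}$ for $t\ge0$.

\begin{defprop}\label{frame}
Let $M$ be a finitely generated projective $\Lambda$-module. A \emph{frame} of $M$ is a list $e_1,\dots,e_n\in M$ whose image is a basis of $M/IM$ over $\Lambda/I\Lambda$. Put $P=\sum\Lambda e_i$. Then:
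\begin{enumerate}
\item The $e_i$ form an $R$-basis of $M/\tau M$ and a $\Lambda$-basis of $P$.
\item The map $P/f^tP\to M/f^tM$ is bijective for all $t>0$. Equivalently, $f$ acts bijectively on $M/P$.
\end{enumerate}
Conversely, $\Lambda$-independent elements which satisfy (2) form a frame.
\end{defprop}
\begin{proof}
Since $R$ is perfect, $\tau\Lambda=\Lambda\tau$, and $\tau$ acts injectively on $M$. Nakayama's lemma gives the first assertion of (1). Let $\alpha:\Lambda^n\to M$ be given by the $e_i$. A nonzero element of $\Lambda^n$ is $\tau^kx$ with $x\notin\tau\Lambda^n$. Then $\alpha(x)\ne0$, so $\alpha$ is injective.

By projectivity, the inverse of $\alpha$ modulo $I$ lifts to $\beta:M\to\Lambda^n$. By finite generation, $1-\alpha\beta$ and $1-\beta\alpha$ vanish modulo $f^\epsilon$ for some $\epsilon>0$. So they are nilpotent modulo every $f^t$, which proves (2). The equivalence in (2) is the snake lemma, and the converse follows by reducing modulo $I$.
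\end{proof}

\begin{defprop}\label{dil}
Let $M$ have a frame $e$, and let $t=(t_1,\dots,t_n)$ with all $t_i\ge0$. The \emph{dilatation}
\[ M[t]=M+\sum_i\Lambda f^{-t_i}e_i\subseteq M_f\]
is finitely generated and projective, with frame $(f^{-t_i}e_i)$. For this frame $M[t][t']=M[t+t']$. Moreover $M[T,\dots,T]=\Lambda f^{-T}M$.
\end{defprop}
\begin{proof}
Let $P[t]=\bigoplus\Lambda f^{-t_i}e_i$. As $f$ is injective on $M/P$, we have $M\cap P[t]=P$. So there is an exact sequence
\[0\to P\to M\oplus P[t]\to M[t]\to0,\]
with first map $x\mapsto(x,x)$. Choose $T>\max t_i$, and lift the inverse of $P/f^TP\cong M/f^TM$ to $\beta:M\to P$. Define $\gamma:P[t]\to P$ by $\gamma(f^{-t_i}e_i)=f^{-t_i}(e_i-\beta e_i)$. Then $(\beta,\gamma)$ splits the sequence, so $M[t]$ is finitely generated and projective. Since $M[t]/P[t]\cong M/P$, the basis of $P[t]$ is a frame. The formula for $M[t][t']$ is immediate. The last formula follows from $M=P+f^TM$ and \eqref{conj}.
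\end{proof}

\subsection{Comparison of dilatations}\label{comparison}

Monic polynomials over a noetherian ring satisfy the Ore condition; compare \cite{RSS}. We need a twisted version with a congruence.

\begin{lemma}\label{ore}
Let $A\in1+\Mat_n(I\Lambda\tau)$, let $b\in\Lambda^n$ be a column, and let $\delta>0$. There are $D\in1+f^\delta\Lambda$ and a column $c\in\Lambda^n$ with $bD=Ac$.
\end{lemma}
\begin{proof}
As $R$ is perfect, we may adjoin $\eta=\tau^{-1}$ to $\Lambda$. It satisfies $r\eta=\eta r^q$. Choose $d\ge1$ bounding the degrees of $A$ and $b$, and put
\[ A'=\eta^dA=\eta^d+\sum_{k<d}\eta^ka_k,\qquad b'=\eta^db,\]
where $a_k\in\Mat_n(I)$. Let $R_0\subseteq R$ be a finitely generated subring containing the right-hand coefficients of $A'$ and $b'$. Put $I_0=I\cap R_0$, and let $\Gamma$ be the ring $\bigoplus_{k\ge0}\eta^kR_0$.

Since $A'$ is monic, the right $\Gamma$-module $Q=\Gamma^n/A'\Gamma^n$ is finite over $R_0$. For $x\in\Gamma^n$ we can write $x\eta^d=\eta^dx'$ with $x'\in\Gamma^n$, and this equals $-\sum\eta^ka_kx'$ in $Q$. Thus $Q\eta^d\subseteq QI_0$, and so $Q\eta^{d+s}\subseteq QI_0^{q^s}$ for all $s$.

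The submodule $Q'=\sum_kb'\eta^kR_0$ of $Q$ is generated by finitely many of the $b'\eta^k$. By the Artin--Rees lemma, $b'\eta^m\in Q'I_0$ for all large $m$. For such an $m$ we obtain
\[ b'D'=A'c',\qquad D'=\eta^m-\sum_{k<m}\eta^kr_k,\quad r_k\in I_0,\quad c'\in\Gamma^n.\]
Here $c'$ has degree at most $m$, because $A'$ is monic of degree $d$. Multiply on the left by $\tau^d$ and on the right by $\tau^m$. This gives $bD=Ac$ with $c=c'\tau^m\in\Lambda^n$ and $D=D'\tau^m\in1+I\Lambda$.

Finally, $1-D\in f^\epsilon\Lambda$ for some $\epsilon>0$. Multiplying $D$ and $c$ on the right by $\sum_{i<N}(1-D)^i$ replaces $D$ by $1-(1-D)^N$. For large $N$ this lies in $1+f^\delta\Lambda$.
\end{proof}

\begin{prop}\label{swap}
For a framed module $M$, the isomorphism class of $M[t]$ depends only on $t_1+\dots+t_n$.
\end{prop}
\begin{proof}
Fix $i\ne j$ and $\delta>0$. Congruences below are modulo $f^\delta$. Lift the coordinate functionals of $M/f^\delta M$ to $\Lambda$-linear maps $\rho_k:M\to\Lambda$. The constant term of $\rho_i(e_i)$ is a unit congruent to $1$. Multiplying $\rho_i$ on the right by its inverse, we may assume $\rho_i(e_i)\in1+I\Lambda\tau$.

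Lemma \ref{ore} gives $D\equiv1$ and $c\in\Lambda$ with $\rho_j(e_i)D=\rho_i(e_i)c$. The $\Lambda$-linear map $u(m)=\rho_j(m)D-\rho_i(m)c$ then has $u(e_i)=0$ and $u(e_j)\equiv1$. Because $u(e_i)$ is exactly zero, the maps
\[ m\longmapsto m\pm u(m)e_i\]
are mutually inverse automorphisms of $M$. They fix $e_i$, and send $e_j$ to $e_j\pm e_i$ modulo $f^\delta$.

Exchanging $i$ and $j$, we also get an automorphism sending $e_i$ to $e_i+e_j$ modulo $f^\delta$. Follow it by the automorphism above with the minus sign. The composite sends $e_i$ into $e_j+f^\delta M$. It therefore carries $M+\Lambda f^{-\delta}e_i$ onto $M+\Lambda f^{-\delta}e_j$.

Applied to the framed modules $M[t]$, this shows that any amount can be moved from one entry of $t$ to another without changing the isomorphism class.
\end{proof}

The next operation corresponds to dividing a group by the Frobenius kernel of its first coordinate.

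\begin{defprop}\label{frob}
For a framed module $M$ with $n\ge1$, put $M'=\tau M+\sum_{i\ge2}\Lambda e_i$. Then:
\begin{enumerate}
\item $M'$ is finitely generated and projective, with frame $(\tau e_1,e_2,\dots,e_n)$.
\item $M'$ is free if and only if $M$ is free.
\item $M[t_1,t_2,\dots,t_n]'=M'[qt_1,t_2,\dots,t_n]$.
\end{enumerate}
\end{defprop}
\begin{proof}
(1) We have $M/M'\cong\Lambda/\Lambda\tau$, so $M'\oplus\Lambda\cong M\oplus\Lambda$ by Schanuel's lemma. Let $P'$ be the span of the proposed frame. The map $P/P'\to M/M'$ is bijective, so $M'/P'\cong M/P$. Now apply Definition-Proposition \ref{frame}.

(2) Suppose $M$ is free. After a change of basis in $GL_n(R)$, it has a basis $y$ congruent to $e$ modulo $\tau M$. Then $(\tau y_1,y_2,\dots,y_n)$ is a basis of $M'$. Conversely, suppose $M'$ is free, and choose a basis $y'$ congruent to its frame modulo $\tau M'$. Then
\[\tau M=\tau M'+\Lambda\tau e_1=\tau M'+\Lambda y_1'\]
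has the basis $(y_1',\tau y_2',\dots,\tau y_n')$. The bijection $\tau:M\to\tau M$ is semilinear for an automorphism of $\Lambda$, so $M$ is free.

(3) Since $\tau f^{-t_1}=f^{-qt_1}\tau$, both sides equal
\[\tau M+\Lambda f^{-qt_1}\tau e_1+\sum_{i\ge2}\Lambda f^{-t_i}e_i.\qedhere\]
\end{proof}

\begin{corollary}\label{scale}
If $n\ge2$, then $M[T,\dots,T]$ is free if and only if $M[qT,\dots,qT]$ is free.
\end{corollary}
\begin{proof}
Put $s=nT$, omit trailing zeros, and write $\sim$ for ``is free if and only if the following is''. By Proposition \ref{swap} and Definition-Proposition \ref{frob},
\[ M[T,\dots,T]\cong M[s,0]\sim M'[qs,0]\cong M'[0,qs]\sim M[0,qs]\cong M[qT,\dots,qT].\qedhere\]
\end{proof}

\subsection{Consequences for projective modules}

\begin{prop}\label{step}
Let $M$ be a finitely generated projective $\Lambda$-module. If $M/IM$ and $M_f$ are free, then $M$ is free.
\end{prop}
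\begin{proof}
Both free modules have the rank $n$ of $M/\tau M$, and we may assume $n\ge1$. Choose a frame $e$, and put $J=I\Lambda\tau=I\Lambda\cap\Lambda\tau$. Since $M$ is projective, $M/JM$ is the fibre product of $M/IM$ and $M/\tau M$ over $M/(IM+\tau M)$. So it is free on $e$ over $\Lambda/J$.

Complete $e$ to a generating set by elements of $JM$, and let $\pi:\Lambda^r\to M$ be the resulting surjection. Let $s_0$ be a section of $\pi$, and let $s_1:M\to\Lambda^r$ lift the evident section modulo $J$. Then $s_1+s_0(1-\pi s_1)$ is a section congruent to $s_1$. Thus
\[ M\cong\Lambda^rE,\qquad E^2=E,\qquad E\equiv E_0=\begin{pmatrix}1_n&0\\0&0\end{pmatrix}\pmod J.\]
Over $\Lambda_f$ write $E=UX$ with $XU=1_n$. After a constant change of basis, the constant term of $X$ is $(1_n\ 0)$, and that of $U$ is its transpose.

For a matrix $Y$ write $Y_t=f^{-t}Yf^t$. By \eqref{conj} and the definition of $I$, there is $\epsilon>0$ such that, for all $t\ge-\epsilon$, the matrix $E_t$ has entries in $\Lambda$ and is congruent to $E_0$ modulo $J$. Put $M^t=\Lambda^rE_t$, so that $M^0\cong M$. For large $t$, the matrices $U_t$ and $X_t$ have entries in $\Lambda$, and $M^t$ is free.

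Suppose $n\ge2$. The module $M^{-\epsilon}$ has a frame, and
\[ M^{-\epsilon}[T,\dots,T]=\Lambda f^{-T}M^{-\epsilon}=\Lambda^rf^{-T}E_{-\epsilon}\cong M^{T-\epsilon},\]
the last map being right multiplication by $f^T$. This module is free for $T=q^k\epsilon$ with $k$ large. By Corollary \ref{scale} it is free for $T=\epsilon$, as required.

Suppose $n=1$. We claim that the coefficients of $U_{-\epsilon}$ and $X_{-\epsilon}$ are integral over $R$. Map $R_f$ to an algebraically closed field, and let $V$ be a valuation ring of that field containing the image of $R$. We must show that the coefficients land in $V$. If not, there is a nonzero nonunit $z\in V$ such that $z^{-1}U_{-\epsilon}z$ and $z^{-1}X_{-\epsilon}z$ have coefficients in $V$, and some coefficient of positive degree is a unit. Let $\kappa$ be the residue field of $V$. The reductions are a nonzero column and a nonzero row over $\kappa\{\tau\}$, not both constant, whose product is $E_0$. This is impossible, because degrees add in $\kappa\{\tau\}$. The claim follows.

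If $y\in R_f$ is integral over $R$, then $f^NR[y]\subseteq R$ for some $N$. Taking $p^k$th roots of $f^Ny^{p^k}$ shows that $Iy\subseteq R$. By \eqref{conj}, the matrices $U$ and $X$ therefore have entries in $\Lambda$, and $M$ is free.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a perfect ring. Every finitely generated projective $R\{\tau\}$-module $M$ is isomorphic to $R\{\tau\}\otimes_RM/\tau M$.
\end{theorem}
\begin{proof}
An idempotent matrix has finitely many coefficients, so we may assume that $R$ is the perfection of a finitely generated ring. Freeness at a prime of $R$ spreads to a neighbourhood. By Proposition \ref{patch}, it therefore suffices to prove that $M$ is free when $R$ is perfect and local with noetherian spectrum.

If $R$ is a field, this follows from the Euclidean algorithm. Otherwise the total ring of fractions of $R$ is a finite product of perfect fields, so $M_f$ is free for some nonzerodivisor $f$ in the maximal ideal. By noetherian induction, $M$ is free modulo $\sqrt{fR}$. Proposition \ref{step} applies.
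\end{proof}

\section{Trivializations of certain classes of group scheme}\label{groups}

\subsection{Torsion in $C(G)$ as the obstruction}

A group of period $p$ is not given as a direct factor of a power of $\Ga$. To present it as one, we need to lift additive functions.

\begin{prop}\label{groupstep}
Let $R$, $f$ and $I$ be as in \S\ref{setup}, and let $G$ be a group of period $p$ over $R$. Suppose that $G$ is isomorphic to $\Ga^n$ over $R_f$ and over $R/I$, and that $f$ kills the torsion of $C(G)$. Then $G\cong\Ga^n$.
\end{prop}
\begin{proof}
We first show that every additive function modulo $f^N$ lifts to $M(G)$. By Corollary \ref{nil}, $G$ is $\Ga^n$ modulo $f^{N+1}$. So our function has a lift $\varphi\in\cO(G)$ with $\partial\varphi=f^{N+1}\gamma$. By hypothesis $f\gamma=\partial\varphi'$ for some $\varphi'$, and $\varphi-f^N\varphi'$ is additive.

Let $e\in M(G)^n$ be a column lifting a system of coordinates modulo $f$. It is a system of coordinates modulo every $f^N$, and it induces an isomorphism of tangent spaces along the identity section. Let $y$ be a column of additive coordinates over $R_f$ with the same differential at the identity. Then $e=\chi y$ with $\chi\in1+\Mat_n(\Lambda_f\tau)$. By \eqref{conj} we can fix $N$ such that
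\[ B=f^{-N}\chi f^N\in1+\Mat_n(f\Lambda\tau).\]
Choose $s$ with $f^sy\in M(G)^n$, and express $f^sy$ in terms of $e$ modulo $f^{s+N}$. This gives
\[ y=Ae+f^Nz,\qquad A\in\Mat_n(\Lambda_f),\quad z\in M(G)^n.\]
Applying $\chi$ yields $Bz=Ye$, where $Y=f^{-N}(1-\chi A)$. The matrix $Y$ has entries in $\Lambda$. Indeed, if $f^kY$ does and $k\ge1$, then $f^kYe\equiv0$ modulo $f$, which forces $f^kY\equiv0$ modulo $f$.

Let $H\subseteq\Ga^{2n}$ be the subgroup with equations $Bz=Ye$. It is smooth, since $B$ has constant term $1$. Consider $(e,z):G\to H$. Modulo $f$, the group $H$ is the graph of $Y$, so this map is an isomorphism there. Over $R_f$ it has the inverse given by $y=Ae+f^Nz$, because $\chi(Ae+f^Nz)=e$ on $H$. Hence $G\cong H$.

We claim that the matrix $(-Y\ B)$ has a right inverse. Its columns span a right submodule $S\subseteq\Lambda^n$. For large $\delta$ the matrix $A_1=f^{-N}Af^{N+\delta}$ has entries in $\Lambda$, and
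\[ BA_1+Yf^{N+\delta}=f^\delta\cdot 1_n.\]
So each standard basis column $b$ has $bf^\delta\Lambda\subseteq S$. Lemma \ref{ore}, applied to $B$, gives $bD\in S$ for some $D\in1+f^\delta\Lambda$. Therefore $b\in S$, which proves the claim.

It follows that $H$ is the image of an idempotent endomorphism of $\Ga^{2n}$. By Theorem \ref{main} and Conventions \ref{conv}, it is $\Ga^n$.
\end{proof}

\begin{corollary}\label{criterion}
Let $G$ be a group of period $p$ over a noetherian ring $R$. Suppose that, for each reduced quotient $S$ of $R$, some nonzerodivisor of $S_\perf$ kills the torsion of $C(G_{S_\perf})$. Then $G$ is a vector group over $R_\perf$.
\end{corollary}
\begin{proof}
By finite presentation and Proposition \ref{patch}, it suffices to show that $G$ is $\Ga^n$ over each local ring of $R_\perf$. The hypothesis passes to the reduced quotients of such a ring, since torsion commutes with localization over a reduced ring with finitely many minimal primes. The assertion holds over perfect fields. Otherwise choose a nonzerodivisor $f$ in the maximal ideal such that $G$ is $\Ga^n$ after inverting $f$ and $f$ kills the torsion of $C(G)$. Conclude by noetherian induction and Proposition \ref{groupstep}.
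\end{proof}

\subsection{Forms of constant groups}

\begin{theorem}\label{forms}
For a group $G$ of period $p$ over any $\Fp$-algebra $R$, the following are equivalent:
\begin{enumerate}
\item $G$ is fppf-locally isomorphic to $\Ga^n$.
\item $G$ is a vector group over $R_\perf$.
\item The pullback of $G$ along some power of Frobenius is a vector group.
\item $G$ is a vector group over some root extension of $R$.
\end{enumerate}
\end{theorem}
\begin{proof}\leavevmode
\begin{description}
\item[1 implies 2] The group, the cover and the trivialization descend to a finitely generated subring, so we may assume $R$ noetherian. The module $C(\Ga^n)$ is free, as it comes from $\Fp$. By descent $C(G)$ is flat, and it remains flat after any base change. Corollary \ref{criterion} applies.
\item[2 implies 3] This follows from finite presentation.
\item[3 implies 4] We may again assume that $R$ is generated as a ring by $r_1,\dots,r_m$. Suppose that the $k$th power of Frobenius works, and put $R'=R[s_1,\dots,s_m]/(s_i^{p^k}-r_i)$. Raising to the power $p^k$ is a surjection $R'\to R$ with nil kernel, which extends that power of Frobenius on $R$. By Corollary \ref{nil}, $G_{R'}$ is Zariski-locally $\Ga^n$. Apply Proposition \ref{patch}.
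\item[4 implies 1] A root extension is an fppf cover.\qedhere
\end{description}
\end{proof}

\begin{corollary}\label{isotrivial}
Let $U$ be a smooth connected unipotent group over a field $k$ of characteristic $p$. Let $G$ be an fppf form of $U$ over a $k$-algebra $R$. Over some root extension of $R$, the scheme $G$ is the total space of a vector bundle.
\end{corollary}
\begin{proof}
Put $U_1=U$, and let $U_{i+1}$ be generated by $[U,U_i]$ and the $p$th powers in $U_i$. These subgroups are smooth, connected and normal, and they are eventually trivial. Each is the scheme-theoretic image of a word map, and such images commute with base change from $k$. So they are preserved by automorphisms of $U$ over every $k$-algebra, and descend to subgroups $G_i\subseteq G$.

The quotients $G/G_i$ are affine, and each $G_i/G_{i+1}$ is an fppf form of a power of $\Ga$. By Theorem \ref{forms}, the latter are all vector groups over a common root extension. A torsor under a vector group over an affine scheme is trivial. Hence $G\cong\prod_iG_i/G_{i+1}$ as a scheme over that extension.
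\end{proof}

\subsection{Surfaces}

On a surface the required bound on torsion always holds. To deal with singularities we use that a generically \'etale extension of perfect rings is almost \'etale, an idea from almost ring theory \cite[\S3.5]{GR}.

\begin{lemma}\label{dvr}
If $G$ has period $p$ over a discrete valuation ring, then $\cU(M(G))\to\cO(G)$ is an isomorphism.
\end{lemma}
\begin{proof}
Put $M=M(G)$, and let $\pi$ be a uniformizer. Both rings are flat, by Definition-Proposition \ref{pbw}. The map is an isomorphism over an algebraic closure of the fraction field. So it is injective with torsion cokernel, and it suffices to prove that it is injective modulo $\pi$.

As $\cO(G)/M$ is torsion-free, $M/\pi M$ injects into $\cO(G)/\pi$. Suppose that $x\ne0$ lies in the kernel of $\cU(M/\pi M)\to\cO(G)/\pi$ and has least possible degree $d$. Its counit is zero, so $\partial x$ lies in the tensor square of the part of degree less than $d$. The map is injective on that tensor square, so $\partial x=0$. Thus $x\in M/\pi M$, a contradiction.
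\end{proof}

\begin{prop}\label{bounded}
Let $S$ be a reduced algebra of dimension at most $2$, finitely generated over a field. Let $G$ have period $p$ over $S$, and put $R=S_\perf$. Then some nonzerodivisor of $R$ kills the torsion of $C(G_R)$.
\end{prop}
\begin{proof}
Let $\tilde R$ be the perfection of the normalization of $S$. A nonzerodivisor $c\in S$ in the conductor satisfies $c\tilde R\subseteq R$. If $h$ has the required property over $\tilde R$, then $ch$ has it over $R$. So we may assume that $S$ is a normal domain. From now on regard $G$ as a group over $R$, and put $M=M(G)$.

Let $A\subseteq R$ be the perfection of a Noether normalization of $S$. Then $A$ has weak global dimension at most $2$. The ring $R$ is $A$-flat, because $S$ is Cohen--Macaulay. So $M$, being the kernel of a map of $A$-flat modules, is $A$-flat.

The fraction field $K'$ of $R$ is finite separable over the perfect fraction field $K$ of $A$. Let $\varepsilon\in K'\otimes_KK'$ be the diagonal idempotent. Choose a nonzero $g\in A$ with $g\varepsilon$ in the subring $R\otimes_AR$. This subring is perfect, so it contains $g^t\varepsilon$ for all $t>0$. The map $m\mapsto g^t\varepsilon(1\otimes m)$ is $R$-linear. It shows that multiplication by $g^t$ on $M$ factors through the flat $R$-module $R\otimes_AM$. Hence the $\Lambda$-module
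\[ N=\bigcup_{t>0}g^tM\]
is a filtered colimit of flat $R$-modules. By Definition-Proposition \ref{pbw}, $\cU(N)$ is flat. It agrees with $\cO(G)$ over $K'$, so it is a subring of $\cO(G)$.

We claim that $g\cO(G)\subseteq\cU(N)$. Multiplying a product of elements of $M$ by $g$ gives an element of $\cU(N)$, since a small power of $g$ can be attached to each factor. By Lemma \ref{dvr} and flat base change, such products span $\cO(G)$ at every prime of height at most one. So for $\varphi\in\cO(G)$, the ideal of those $r$ with $rg\varphi\in\cU(N)$ lies in no such prime. By prime avoidance and normality, it contains nonzero elements $r_1,r_2$ with $r_1R\cap r_2R=r_1r_2R$. Flatness gives
\[ r_1r_2g\varphi\in r_1\cU(N)\cap r_2\cU(N)=r_1r_2\cU(N),\]
which proves the claim.

Now suppose $r\gamma=\partial\varphi$ with $r\ne0$. Then $g^2\varphi\in\cU(N)$ and $g^2\gamma\in\cU(N)\otimes\cU(N)$. So $g^2\varphi$ is primitive in $\cU(N)/r=\cU(N/rN)$. Definition-Proposition \ref{pbw}, over $R/r$, gives $g^2\varphi=w+r\varphi'$ with $w\in N$ and $\varphi'\in\cU(N)$. Hence $g^2\gamma=\partial\varphi'$. So $g^2$ kills the torsion of $C(G)$.
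\end{proof}

\begin{theorem}\label{surfaces}
Let $R$ be a finitely generated algebra of dimension at most $2$ over a field of characteristic $p$. Every group of period $p$ over $R$ is a vector group over some root extension of $R$.
\end{theorem}
\begin{proof}
Proposition \ref{bounded} verifies the hypothesis of Corollary \ref{criterion}. Now apply Theorem \ref{forms}.
\end{proof}

\begin{corollary}\label{smallclass}
Let $R$ be as in Theorem \ref{surfaces}. Let $G$ be a smooth affine $R$-group with connected fibres, of exponent $p$ and of nilpotency class less than $p$. Over some root extension of $R$, the scheme $G$ is the total space of a vector bundle.
\end{corollary}
\begin{proof}
We may assume that the fibre dimension is constant. By the Lazard correspondence \cite{L54}, there is a group word in two letters which defines a commutative group law of exponent $p$ on every group of exponent $p$ and class less than $p$. This word makes the scheme $G$ into a group of period $p$.
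\end{proof}

For reduced $R$, the conditions on exponent and class can be checked on the generic fibres. They hold, for example, if those fibres are unipotent subgroups of $GL_m$ with $m\le p$.

\subsection{Affine three-space}

\begin{theorem}\label{threefold}
Let $R=\Fp[a,b,c]$ and $\mathfrak m=(a,b,c)$. Define $\iota:\Ga\to\Ga^4$ over $R$ by
\[\iota(t)=\bigl(at,\ bt,\ ct,\ t+(abc)^{p-1}t^p\bigr).\]
Then $G=\Ga^4/\iota(\Ga)$ is a group of period $p$, with underlying scheme $\mathbb{A}^3_R$, and each of its fibres is $\Ga^3$. But $G$ is not isomorphic to $\Ga^3$ over any faithfully flat $R_{\mathfrak m}$-algebra.
\end{theorem}
\begin{proof}
Call the coordinates $x_1,x_2,x_3,y$. Translation by $\iota(t)$ adds $abct$ to each of $X_1=bcx_1$, $X_2=acx_2$ and $X_3=abx_3$. It therefore adds $(abct)^p$ to
\[\Psi=X_3^p-(X_3-X_1)^{p-1}(X_3-X_2).\]
Each monomial of $\Psi$ involves two different $X_i$, so $abc$ divides $\Psi$. The function $\sigma=y-\Psi/abc$ satisfies $\sigma(v+\iota(t))=\sigma(v)+t$. Hence the quotient $G$ is represented by $\{\sigma=0\}\cong\mathbb{A}^3_R$, and has period $p$.

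At a point where $abc=0$, the function $y$ is an additive retraction of $\iota$. At any other point, $x_1/a$ is one. In either case the fibre of $G$ is the kernel of the retraction, which is $\Ga^3$.

Suppose that $G\cong\Ga^3$ over a faithfully flat $R_{\mathfrak m}$-algebra $R'$. The function $\partial\sigma$ descends to a symmetric cocycle on $G$ which satisfies the hypothesis of Proposition \ref{lazard}. So there is $\varphi\in\cO(G_{R'})$ such that $\sigma-\varphi$ is additive. It is then an additive retraction of $\iota$. Let $s_k\in R'$ be its coefficient of $y^{p^k}$, and put $\mathfrak m_k=(a^{p^k},b^{p^k},c^{p^k})R'$. Comparing coefficients in $(\sigma-\varphi)(\iota(t))=t$ gives
\[ s_0\equiv1\pmod{\mathfrak m_0},\qquad s_{k+1}\equiv-(abc)^{(p-1)p^k}s_k\pmod{\mathfrak m_{k+1}}.\]
Since $(abc)^{(p-1)p^k}\mathfrak m_k\subseteq\mathfrak m_{k+1}$, induction shows that
\[ s_k\equiv(-1)^k(abc)^{p^k-1}\pmod{\mathfrak m_k}.\]
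By faithful flatness the right side is nonzero modulo $\mathfrak m_k$. So $s_k\ne0$ for every $k$, which is impossible for the coefficients of a polynomial.
\end{proof}

\begin{thebibliography}{99}
\bibitem{As} T. Asanuma, \emph{Polynomial fibre rings of algebras over Noetherian rings}, Invent. Math. 87 (1987), 101--127.
\bibitem{Br} O. Braunling, \emph{Frobenius line invariance of algebraic $K$-theory}, Trans. Amer. Math. Soc. 373 (2020), 8197--8217.
\bibitem{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.
\bibitem{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.
\bibitem{SGA3} M. Demazure and A. Grothendieck (eds.), \emph{Sch\'emas en groupes I} (SGA 3), Lecture Notes in Math. 151, Springer, 1970.
\bibitem{GR} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.
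\bibitem{GM} Q. Gazda and A. Maurischat, \emph{Pairing Anderson motives via formal residues in the Frobenius endomorphism}, arXiv:2504.01926.
\bibitem{Ha} U. Hartl, \emph{Isogenies of abelian Anderson $A$-modules and $A$-motives}, arXiv:1706.06807.
\bibitem{KM} T. Kambayashi and M. Miyanishi, \emph{On flat fibrations by the affine line}, Illinois J. Math. 22 (1978), 662--671.
\bibitem{KW} T. Kambayashi and D. Wright, \emph{Flat families of affine lines are affine-line bundles}, Illinois J. Math. 29 (1985), 672--681.
\bibitem{L54} M. Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954), 101--190.
\bibitem{L55} M. Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France 83 (1955), 251--274.
\bibitem{OA} OpenAI, \emph{An explicit failure of complex affine-space cancellation}, preprint, September 2026, github.com/openai/math.
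\bibitem{Qu} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. 36 (1976), 167--171.
\bibitem{RSS} R. Resco, L. W. Small and J. T. Stafford, \emph{Krull and global dimensions of semiprime Noetherian PI-rings}, Trans. Amer. Math. Soc. 274 (1982), 285--295.
\bibitem{Ru} P. Russell, \emph{Forms of the affine line and its additive group}, Pacific J. Math. 32 (1970), 527--539.
\bibitem{St} J. T. Stafford, \emph{Stably free, projective right ideals}, Compositio Math. 54 (1985), 63--78.
\bibitem{To} J. Tong, \emph{Unipotent groups over a discrete valuation ring (after Dolgachev--Weisfeiler)}, lecture notes, Universit\'e de Bordeaux.
\bibitem{Wa} W. C. Waterhouse, \emph{Polynomial group laws over valuation rings}, Illinois J. Math. 26 (1982), no. 2.
\bibitem{WW} W. C. Waterhouse and B. Weisfeiler, \emph{One-dimensional affine group schemes}, J. Algebra 66 (1980), 550--568.
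\bibitem{WD} B. Yu. Weisfeiler and I. V. Dolgachev, \emph{Unipotent group schemes over integral rings}, Math. USSR-Izv. 8 (1974), 761--800.
\end{thebibliography}
\end{document}
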